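\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}[t^{\pm1}]}
\newcommand{\Qt}{\mathbb{Q}[t^{\pm1}]}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{S-equivalence, admissible lattices, and pairs of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Any two Seifert matrices of a knot are S-equivalent. A problem of the K3 list asks whether, conversely, any two S-equivalent
Seifert matrices come from two Seifert surfaces of one knot. We show that the answer is no. For matrices of size two, we determine
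all the pairs that come from a knot in $S^3$, and all the pairs that come from a knot in an integral homology sphere. The first
class is strictly smaller than the second, which is strictly smaller than the class of S-equivalent pairs. We also give
counterexamples of every size, and we show that no bounded number of enlargements removes the obstruction. The proofs compare
the lattices that two Seifert surfaces define in the Alexander module.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The Seifert matrix of a knot depends on a Seifert surface, and only its S-equivalence class is an invariant of the knot.
For simple knots $S^{4k+1}\subset S^{4k+3}$ with $k\geq1$, the classification of Levine \cite{Lev} shows that every matrix of the
class occurs. In dimension three, an S-equivalence can be realized by surgeries, by work of Naik and Stanford \cite{NS} and of
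Moussard \cite{Mou}, but these surgeries change the knot. Problem 1.6 of the K3 list \cite{K3} asks whether two S-equivalent Seifert
matrices always come from two Seifert surfaces of a single, suitably chosen, knot. See also \cite[Section 7]{AFMW}.

The closest earlier result is due to Aka, Feller, Miller and Wieser \cite{AFMW}. Using Gauss composition, they characterized the
pairs of Seifert forms of two genus one Seifert surfaces of a knot in $S^3$ whose interiors are \emph{disjoint}. Surfaces that
intersect have been studied through the Kakimizu complex, which records the disjointness of minimal genus Seifert surfaces.
This complex is connected, by Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Kak}. For atoroidal knots, Sakuma and Shackleton
\cite{SS} bounded its diameter in terms of the genus, and Valdez-S\'anchez \cite{VS} described it for hyperbolic knots of genus one.
For general knots, the diameter can be infinite.

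In this article, we answer the question in the negative, and we solve the realization problem completely for pairs of matrices
of size two. We make no assumption on the knot or on the relative position of the surfaces. For larger matrices, we obtain an
obstruction and counterexamples, but not a classification.

Our starting point is the method of Trotter \cite{Tro}, as developed by Moussard \cite[Section 5]{Mou}. There, S-equivalent matrices
are viewed as lattices in one Alexander module, these lattices are joined by a chain of adjacent lattices, and the chain is realized
step by step. We use the same lattices as an obstruction: when both come from Seifert surfaces of one knot, the intersection curves
of the surfaces limit the distance between them. Two other ideas are borrowed. The surfaces of Section \ref{secreal}, made of two
annuli and a common band, are in the spirit of an example of Lyon \cite{Lyo}. The count of intersection curves in Section
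\ref{secgenus} is a homological version of the counting behind the bound of \cite{SS}.

\subsection{Seifert matrices}

Manifolds and knots are oriented, and Seifert surfaces are connected. We write $\Z$HS for integral homology 3-sphere. Homology has
integral coefficients unless otherwise stated.

A \emph{Seifert matrix} is a square integral matrix $V$, possibly empty, such that $\det(V-V^T)=1$. Its Alexander polynomial is
$\Delta_V=\det(tV-V^T)$. We write $V\cong V'$ if $V$ and $V'$ are congruent over $\Z$. An \emph{enlargement} of $V$ is an integral
matrix
$$\begin{pmatrix} 0&0&0\\ 1&x&\rho^T\\ 0&\rho&V\end{pmatrix}\quad\textrm{or}\quad
\begin{pmatrix} 0&-1&0\\ 0&x&\rho^T\\ 0&\rho&V\end{pmatrix}.$$
Congruences and enlargements generate the relation of \emph{S-equivalence}.

The \emph{Seifert form} of a Seifert surface $\Sigma$ in a $\Z$HS is the form $\theta(x,y)=lk(x^+,y)$ on $H_1(\Sigma)$, where
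$x^\pm$ are the two push-offs of $x$. We fix the signs so that $\theta(x,y)-\theta(y,x)$ is the intersection number of $x$ and $y$.

\begin{definition}
A knot $K$ in a $\Z$HS \emph{carries} the matrix $V$ if $V$ is a matrix of the Seifert form of some Seifert surface of $K$.
\end{definition}

Every Seifert matrix is carried by a knot in $S^3$, and two matrices carried by the same knot are S-equivalent. Every enlargement of
the matrix of a Seifert surface is obtained by adding a tube to this surface (see \cite[Lemma 6.5]{Mou}).
In Section \ref{secex}, we prove:

\begin{theorem}\label{thex}
\leavevmode
\begin{enumerate}
\item The matrices $\mat{1}{0}{1}{38}$ and $\mat{2}{0}{1}{19}$ are S-equivalent, but no knot in a $\Z$HS carries both.
\item The matrices $\mat{1}{0}{1}{18}$ and $\mat{3}{0}{1}{6}$ are both carried by a knot in the Poincar\'e sphere, but no knot
in $S^3$ carries both.
\end{enumerate}
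\end{theorem}

\subsection{Admissible lattices}\label{subseclat}

Let $V$ be a Seifert matrix of size two with $m=\det V\neq0$, so that $\Delta_V=mt^2-(2m-1)t+m$. On $\Q^2$, set
$\theta(x,y)=x^TVy$, and define the \emph{scalar form} $[x,y]=\theta(x,y)-\theta(y,x)$. Define an endomorphism $z$ by
$\theta(x,y)=[zx,y]$. It has trace $1$ and determinant $m$, hence $z^2-z+m=0$. The automorphism $t=1-z^{-1}$ is characterized by
$\theta(tx,y)=\theta(y,x)$. It preserves $\theta$.

As in \cite{Tro,Mou}, a lattice of $\Q^2$ is \emph{admissible} if it is stable under $z$ and self-dual for the scalar form.
Equivalently, the matrix of $\theta$ in a basis of the lattice is a Seifert matrix. The lattice $\Gamma=\Z^2$ is admissible.

For a prime $p$, let $\Z_p$ be the ring of $p$-adic integers, let $v_p$ be the valuation, and set $\Gamma_p=\Gamma\otimes\Z_p$.
Assume $p$ divides $m$. By Hensel's lemma, $z$ has eigenvalues $\alpha_p$ and $1-\alpha_p$ in $\Z_p$, with $v_p(\alpha_p)=v_p(m)$.
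Their difference is a unit, so that
$$\Gamma_p=\Z_pe_p\oplus\Z_pf_p,\qquad ze_p=\alpha_pe_p,\qquad zf_p=(1-\alpha_p)f_p.$$

\begin{definition}
Let $U_m$ be the group of positive units of $\Z[\frac1m]$. For $r\in U_m$, let $\Gamma(r)$ be the lattice such that
$\Gamma(r)_p=\Z_p\,r^{-1}e_p\oplus\Z_p\,rf_p$ if $p$ divides $m$, and $\Gamma(r)_p=\Gamma_p$ otherwise. This lattice is admissible.
Let $V(r)$ be the matrix of $\theta$ in a basis of $\Gamma(r)$. It is defined up to congruence.
\end{definition}

By the work of Trotter \cite{Tro}, the $V(r)$ are exactly the matrices of size two that are S-equivalent to $V$. We only use that
they are S-equivalent to $V$, and we recover this in Section \ref{secreal}. Lemma \ref{lemmadil} computes them in practice.

\subsection{Matrices of size two}

In Sections \ref{secexch} to \ref{secone}, we prove:

\begin{theorem}\label{thclass}
Let $V$ and $V'$ be Seifert matrices of size two, with $m=\det V\neq0$.
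\begin{enumerate}
\item Some knot in some $\Z$HS carries $V$ and $V'$ if and only if $V'\cong V(\frac ab)$ for coprime positive integers $a$ and $b$
such that $ab$ divides $m$.
\item Some knot in $S^3$ carries $V$ and $V'$ if and only if one of the following holds:
\begin{enumerate}
\item $V'\cong V(a)$ for a positive divisor $a$ of $m$,
\item $V'\cong V^T$, and $x^TVx$ divides $m$ for some $x\in\Z^2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (a) is the condition for disjoint surfaces found in \cite{AFMW}, in our notation. Determinant zero raises no question:
a singular Seifert matrix of size two is congruent to an enlargement of the empty matrix, so the unknot carries it.

The theorem extracts from a Seifert matrix some information that its S-equivalence class does not contain. In Section \ref{secex},
we illustrate this as follows.

\begin{proposition}\label{propinv}
The matrix $\mat{5}{1}{2}{8}$ is S-equivalent to its transpose, but no invertible knot carries it.
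\end{proposition}

\subsection{Block sums and enlargements}

\begin{definition}
Let $V$ be a Seifert matrix of size two with $\det V\neq0$. An \emph{extension} of $V$ is a matrix obtained by enlargements and
congruences from a block sum $V\oplus V_0$, where $V_0$ is a Seifert matrix, possibly empty, such that $\Delta_{V_0}$ and $\Delta_V$
are coprime in $\Qt$.
\end{definition}

In Section \ref{secgenus}, we prove:

\begin{theorem}\label{thgenus}
For every $g\geq1$, there are S-equivalent Seifert matrices $V$ and $V'$, of size two and of determinant greater than $1$, with the
following property. If $W$ and $W'$ are extensions of $V$ and $V'$ of size at most $2g$, then no knot in a $\Z$HS carries both $W$
and $W'$.
\end{theorem}

Taking for $V_0$ the block sum of $g-1$ Seifert matrices of the trefoil, we get non singular counterexamples of size $2g$.
Taking $V_0$ empty, we see that the answer remains negative if any fixed number of enlargements is allowed.

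\section{Conservation of the scalar form}\label{seccons}

In this section, we show that the Seifert surfaces of a knot define lattices in a common space, with a common scalar form.
We begin with the algebra, in the notation of Subsection \ref{subseclat}.

\begin{lemma}\label{lemmalat}
\leavevmode
\begin{enumerate}
\item An admissible lattice $\Gamma'$ with $\Gamma'[\frac1m]=\Gamma[\frac1m]$ equals $\Gamma(r)$ for some $r\in U_m$.
\item We have $t\,\Gamma(r)=\Gamma(|m|r)$. Hence $V(|m|r)\cong V(r)$, $t^{\pm1}\Gamma\subset\frac1m\Gamma$, and
$\Zt\Gamma=\Gamma[\frac1m]$.
\item If $p$ divides $m$ and $x=\xi e_p+\eta f_p$, then $\theta(x,x)$ is the product of $\xi\eta$ by a unit of $\Z_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ divide $m$. The projections onto the eigenlines of $z$ belong to $\Z_p[z]$, so $\Gamma'_p=\Z_pp^ie_p\oplus\Z_pp^jf_p$.
Self-duality gives $i+j=0$, which proves the first point. The eigenvalues of $t=(z-1)z^{-1}$ on $e_p$ and $f_p$ have valuations
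$-v_p(m)$ and $v_p(m)$. At a prime which does not divide $m=z(1-z)$, both $z$ and $1-z$ are automorphisms of the lattice.
This proves the second point. Finally, $\theta(x,x)=[zx,x]=(2\alpha_p-1)[e_p,f_p]\,\xi\eta$.
\end{proof}

Let $K$ be a knot in a $\Z$HS $M$. Let $X$ be its exterior and let $\tilde X$ be the infinite cyclic covering of $X$. Let $t$ be the
generating deck transformation that moves the lifts of Seifert surfaces in the positive normal direction. Recall that
$H_2(\tilde X)=0$, and set $\Al=H_1(\tilde X;\Q)$. Assume that the Alexander polynomial of $K$ is the product of
$$\delta=mt^2-(2m-1)t+m,\qquad m\neq0,$$
by a polynomial prime to $\delta$. Then $\B=\Al/\delta\Al$ has dimension two over $\Q$. The action of $t$ on $\B$ has determinant
$1$, so $t$ acts trivially on $\bigwedge^2\B$.

For a Seifert surface $\Sigma$ of $K$ with a chosen lift $\tilde\Sigma\subset\tilde X$, let $L(\Sigma)$ be the image of
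$H_1(\tilde\Sigma)$ in $\B$.

\begin{lemma}\label{lemmaslab}
Set $L=L(\Sigma)$. For $-\infty\leq i<j\leq+\infty$, the first homology group of the part of $\tilde X$ between $t^i\tilde\Sigma$
and $t^j\tilde\Sigma$ has image $\sum_{i\leq k\leq j}t^kL$ in $\B$. In particular, $\Zt L$ does not depend on $\Sigma$.
\end{lemma}
\begin{proof}
By Alexander duality, the map $x\mapsto x^+-x^-$ is an isomorphism from $H_1(\Sigma)$ to $H_1(M\setminus\Sigma)$. This gives the case
$j=i+1$. Since $\Sigma$ is connected, the general case follows from the Mayer--Vietoris sequence.
\end{proof}

Let $F$ be a compact oriented surface mapped to $\tilde X$, such that each component of $\partial F$ vanishes in $\B$. The map
$H_1(F)\to\B$ factors through the homology of the closed surface obtained by capping off $F$ with disks. Take a symplectic basis
$(x_i,y_i)$ of this homology, and set
$$\omega(F)=\sum_i x_i\wedge y_i\ \in\ {\textstyle\bigwedge^2}\B.$$
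This element is independent of the basis. It is unchanged when $F$ is cut along a simple closed curve that vanishes in $\B$, as one
sees in a basis adapted to the curve. For a subsurface of a Seifert surface, it is independent of the lift.

\begin{lemma}\label{lemmaomega}
If $F$ is closed, then $\omega(F)=0$. The element $\omega=\omega(\Sigma)$ is the same for all Seifert surfaces $\Sigma$ of $K$.
\end{lemma}
\begin{proof}
Two linear forms on $\B$ define classes $\beta_1,\beta_2\in H^1(\tilde X;\Q)$. If $F$ is closed, the value of $\beta_1\wedge\beta_2$
on $\omega(F)$ is the value of $\beta_1\cup\beta_2$ on $[F]\in H_2(\tilde X)=0$. For the second assertion, isotope two Seifert
surfaces so that they have the same boundary in $X$, choose lifts with the same boundary, and take
$F=\tilde\Sigma\cup(-\tilde\Sigma')$.
\end{proof}

\begin{lemma}\label{lemmacons}
Let $V$ and $V'$ be Seifert matrices of size two and determinant $m$. Let $\Sigma$ and $\Sigma'$ be Seifert surfaces of $K$, of genus
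at most $s+1$, whose Seifert matrices are extensions of $V$ and $V'$. Choose any lifts. Then $\B$ can be identified, as a
$\Qt$-module, with the space $\Q^2$ associated with $V$, in such a way that $\omega$ generates $\bigwedge^2\Gamma$ and
$$\Gamma\subset L(\Sigma)\subset m^{-s}\Gamma,\qquad \Gamma(r)\subset L(\Sigma')\subset m^{-s}\Gamma(r),\qquad V'\cong V(r)$$
for some $r\in U_m$.
\end{lemma}
\begin{proof}
We first find an identification such that $x\wedge y=[x,y]\,\omega$ for all $x,y$, and $\Gamma\subset L(\Sigma)\subset m^{-s}\Gamma$.
The module $\Al$ is the quotient of $H_1(M\setminus\Sigma)\otimes\Qt$ by the relations $tx^+=x^-$, and $x\in H_1(\tilde\Sigma)$ is
sent to $x^+$. Under Alexander duality, $x^+=\theta(x,\cdot)$ and $x^-=\theta(\cdot,x)$. Thus our claim only depends on the Seifert
matrix of $\Sigma$, and we may check it on any surface with this matrix.

For the matrix $V\oplus V_0$, the presentation splits, and the summand of $V_0$ vanishes in $\B$. Since $V$ is non singular, the
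first two basis vectors of $H_1(\Sigma)$ give a basis of $\B$, in which $\theta(tx,y)=\theta(y,x)$ (compare
\cite[Lemma 3.2]{Mou}). The claim holds with $L(\Sigma)=\Gamma$. Now realize the enlargements, of which there are at most $s$,
by tubes. A tube does not change $\omega$. It replaces $L$ by a group which contains $L$, and which lies in $t^{-1}L+L+tL$ by Lemma
\ref{lemmaslab}. As $t^{\pm1}\Gamma\subset\frac1m\Gamma$, the claim follows.

Apply the claim to $\Sigma'$ as well, and let $\Gamma'\subset\B$ be the resulting lattice. The scalar form is determined by
$\omega$, and $\theta(x,y)=[(1-t)^{-1}x,y]$. So the two identifications define the same form $\theta$ on $\B$, and $\Gamma'$ is an
admissible lattice with matrix $V'$. By Lemmas \ref{lemmalat} and \ref{lemmaslab},
$\Gamma'[\frac1m]=\Zt L(\Sigma')=\Zt L(\Sigma)=\Gamma[\frac1m]$. Hence $\Gamma'=\Gamma(r)$ for some $r$.
\end{proof}

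We will often use the following consequence of the Mayer--Vietoris sequence (see \cite[Lemma 6.1]{Mou}). A closed connected surface
of genus $g$ in a $\Z$HS separates it into two pieces. The first homology group of each piece is isomorphic to $\Z^g$, and it is
generated by curves of the surface.

\section{Relating Seifert matrices of size two}\label{secexch}

In this section, we express the conditions of Theorem \ref{thclass} by a single relation between matrices. We keep the notation of
Subsection \ref{subseclat}. Any primitive vector $h\in\Gamma$ belongs to a basis $(h,y)$ with $[h,y]=-1$. In such a basis, the matrix
of $\theta$ has the form
\begin{equation}\label{eqV}
\mat{N}{u}{u+1}{w},\qquad\textrm{with}\quad m=Nw-u(u+1)\quad\textrm{and}\quad zh=-uh+Ny.
\end{equation}

\begin{lemma}\label{lemmaval}
Let $p$ be a prime factor of $N$ which divides $u$ or $u+1$. Then $p$ divides $m$. Write $h=\xi e_p+\eta f_p$. The pair
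$(v_p(\xi),v_p(\eta))$ equals $(0,v_p(N))$ if $p$ divides $u$, and $(v_p(N),0)$ if $p$ divides $u+1$.
\end{lemma}
\begin{proof}
By (\ref{eqV}), $p$ divides $m$, and $h$ is an eigenvector of $z$ modulo $p$, for the eigenvalue $0$ in the first case and $1$ in
the second. So $\xi$ is a unit in the first case, and $\eta$ is a unit in the second. Lemma \ref{lemmalat} gives the other valuation.
\end{proof}

\begin{definition}\label{defexch}
Let $a,b,c$ be pairwise coprime integers, with $a,b>0$ and $c\neq0$. Set $N=abc$. We say that $V'$ is obtained from $V$ by an
\emph{$(a,b,c)$-exchange} if $\det V'=\det V$ and
$$V\cong\mat{N}{u}{u+1}{w},\qquad V'\cong\mat{N}{u'}{u'+1}{w'},$$
where
$$(u,u')\equiv(0,-1)\bmod a,\qquad (u,u')\equiv(-1,0)\bmod b,\qquad u\equiv u'\bmod c.$$
\end{definition}

The congruence class of the second matrix only depends on $N$, on its determinant, and on $u'$ modulo $N$, since multiples of the
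first basis vector can be added to the second.

\begin{lemma}\label{lemmaexch}
Let $a$ and $b$ be coprime positive integers. Then $V'$ is obtained from $V$ by an $(a,b,c)$-exchange for some $c$ if and only if
$ab$ divides $m$ and $V'\cong V(\frac ab)$.
\end{lemma}
\begin{proof}
Consider an exchange, and let $(h,y)$ be the corresponding basis of $\Gamma$. By (\ref{eqV}), $ab$ divides $m$. Set
$y'=y+\frac{u'-u}{N}h$. The matrix of $\theta$ in the basis $(h,y')$ has entries $N$, $u'$, $u'+1$ and determinant $m$, so it is the
second matrix of Definition \ref{defexch}. Hence $\Gamma'=\Z h\oplus\Z y'$ is admissible. Since $\frac{u'-u}N\in\frac1{ab}\Z$, we have
$\Gamma'=\Gamma(r)$, where $r$ only involves the prime factors of $ab$. Let $p$ be such a prime. If $(\xi,\eta)$ are the coordinates
of $h$ in the basis $(e_p,f_p)$, its coordinates in the basis $(r^{-1}e_p,rf_p)$ of $\Gamma'_p$ are $(r\xi,r^{-1}\eta)$. Apply Lemma
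\ref{lemmaval} to both lattices. If $p$ divides $a$, we get $v_p(\xi)=0$ and $v_p(r\xi)=v_p(a)$. If $p$ divides $b$, we get
$v_p(\xi)=v_p(b)$ and $v_p(r\xi)=0$. Thus $r=\frac ab$.

Conversely, assume that $ab$ divides $m$. Choose a primitive $h\in\Gamma$ such that
$$h\equiv e_p+af_p\bmod pa\,\Gamma_p\ \textrm{ for }p\mid a,\qquad h\equiv be_p+f_p\bmod pb\,\Gamma_p\ \textrm{ for }p\mid b.$$
This is possible because a primitive vector of $(\Z/n)^2$ lifts to a primitive vector of $\Z^2$. If $ab=1$, take any primitive $h$
with $\theta(h,h)\neq0$. By Lemma \ref{lemmalat}, $N=\theta(h,h)$ equals $abc$ with $c\neq0$ prime to $ab$. Complete $h$ into a basis
as in (\ref{eqV}). Since $v_p(\alpha_p)=v_p(m)\geq v_p(ab)$, we have $zh\in a\Gamma$ and $(1-z)h\in b\Gamma$. So $a$ divides $u$ and $b$
divides $u+1$. Choose $u'$ satisfying the congruences of Definition \ref{defexch}. Then $u'(u'+1)\equiv u(u+1)$ modulo $N$, so that
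$w'=(m+u'(u'+1))/N$ is an integer. This defines an exchange, whose result is $V(\frac ab)$ by the first part.
\end{proof}

\begin{lemma}\label{lemmatransp}
The matrix $V'$ is obtained from $V$ by an exchange with $c=\pm1$ if and only if $V'\cong V^T$ and $\theta(x,x)$ divides $m$ for some
$x\in\Gamma$.
\end{lemma}
\begin{proof}
If $c=\pm1$, then $N=\pm ab$ divides $m$, and we may take $u'=-u-1$. Then $w'=w$, and changing the sign of the second basis vector
gives $V'\cong V^T$. Conversely, assume that $\theta(x,x)$ divides $m$. We may assume that $x$ is primitive, and take $h=x$ in
(\ref{eqV}). Then $N$ divides $u(u+1)$. Hence $N=\pm ab$, with $a=\gcd(N,u)$ and $b=\gcd(N,u+1)$, and $u'=-u-1$ defines the required
exchange.
\end{proof}

\section{Topological realization of exchanges}\label{secreal}

In this section, we show that the conditions of Theorem \ref{thclass} are sufficient.

Let $a,b,c$ be as in Definition \ref{defexch}. There is a Seifert fibered $\Z$HS $M(a,b,c)$ with base $S^2$ and with three
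distinguished fibers $\phi_a,\phi_b,\phi_c$, of multiplicities $a,b,|c|$, all the other fibers being regular. We orient it so that
two regular fibers have linking number $N=abc$. A regular fiber then has linking number $\pm ab$ with $\phi_c$. If one of $a,b,|c|$
equals $1$, this manifold is $S^3$. See \cite{EN} for these facts.

\begin{proposition}\label{propreal}
If $V'$ is obtained from $V$ by an $(a,b,c)$-exchange, then some knot in $M(a,b,c)$ carries $V$ and $V'$.
\end{proposition}
\begin{proof}
Let $D\subset S^2$ be a disk whose interior contains the images $s_a$ and $s_b$ of $\phi_a$ and $\phi_b$, and which misses the image of
$\phi_c$. The preimage of the complementary disk is a solid torus $T$ with core $\phi_c$. Choose two properly embedded cooriented arcs
$\gamma$ and $\gamma'$ in $D$ which coincide, with their coorientations, near their endpoints. Choose them so that $s_a$ lies on the
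positive side of $\gamma$ and on the negative side of $\gamma'$, while $s_b$ lies on the negative side of $\gamma$ and on the positive
side of $\gamma'$. The two arcs cross each other. Their preimages are cooriented annuli $E$ and $E'$, which coincide near their common
boundary.

Join the two boundary circles by a band $\beta\subset T$, compatibly with the coorientation. Then $\Sigma=E\cup\beta$ and
$\Sigma'=E'\cup\beta$ are genus one Seifert surfaces of the same knot. Let $h$ be the class of a fiber in either surface. Close the
core of $\beta$ by an arc in $E$ to get a curve $y\subset\Sigma$, and by an arc in $E'$ to get a curve $y'\subset\Sigma'$. Orient this
core so that the Seifert matrices in the bases $(h,y)$ and $(h,y')$ are
$$\mat{N}{u_0}{u_0+1}{w_0}\quad\textrm{and}\quad\mat{N}{u_0'}{u_0'+1}{w_0'}.$$

In the complement of $\Sigma$, the curve $h^+$ is homologous to $a\phi_a$, and $h^-$ is homologous to $b\phi_b$. So $a$ divides
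$lk(h^+,y)=u_0$, and $b$ divides $lk(h^-,y)=u_0+1$. In the same way, $b$ divides $u'_0$ and $a$ divides $u'_0+1$. Let $h_1$ be a fiber in
$\partial T$ on the positive side of both annuli. The cycle $y-y'$ lies in $E\cup E'$, and $h_1$ is homologous to $|c|\phi_c$ in the
complement of $E\cup E'$. So $c$ divides $lk(h_1,y-y')=u_0-u'_0$.

These congruences hold for every choice of $\beta$. In particular, $u_0\equiv u$ modulo $ab$. Making $\beta$ run once more along
$\phi_c$, in either direction, changes $u_0$ by $\pm ab$, so we can achieve $u_0=u$. Adding full twists to $\beta$, we can then achieve
$w_0=w$. Now $u'_0\equiv u'$ modulo $N$. The two Seifert matrices have the same determinant, because they have the same Alexander
polynomial. Hence the second one is congruent to $V'$.
\end{proof}

By Lemma \ref{lemmaexch} and Proposition \ref{propreal}, if a prime $p$ divides $m$, then some knot carries $V(r)$ and $V(pr)$.
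Therefore all the matrices $V(r)$ are S-equivalent.

\section{Intersections of genus one Seifert surfaces}\label{secone}

In this section, we prove a converse to Proposition \ref{propreal}, and we deduce Theorem \ref{thclass}.

\begin{proposition}\label{propnec}
Let $V$ and $V'$ be Seifert matrices of size two, with $m=\det V\neq0$. Assume that a knot in a $\Z$HS $M$ carries both. Then one of
the following holds:
\begin{itemize}
\item $V'\cong V(a)$ for a positive divisor $a$ of $m$,
\item $V'$ is obtained from $V$ by an $(a,b,c)$-exchange, and the group of some knot in $M$ maps onto the free product
$\Z/a*\Z/b*\Z/c$.
\end{itemize}
\end{proposition}

Comparing Alexander polynomials gives $\det V'=m$. Consider the triples $(K,\Sigma,\Sigma')$, where $K$ is a knot in $M$, and $\Sigma$
and $\Sigma'$ are Seifert surfaces of $K$ with matrices $V$ and $V'$, whose interiors are transverse and are disjoint near $K$. Such
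triples exist, since all Seifert surfaces induce the same framing on the knot. Write $\Sigma\cap\Sigma'=K\sqcup C$, and fix a triple for
which the closed 1-manifold $C$ has as few components as possible. Lemma \ref{lemmacons} applies with $s=0$. Thus $H_1(\Sigma)$ and
$H_1(\Sigma')$ inject into $\B=\Al$, with images $\Gamma$ and $\Gamma(r)$, where $r$ depends on the lifts and $V'\cong V(r)$.

\begin{lemma}\label{lemmanonsep}
Each component of $C$ is non separating in $\Sigma$ and in $\Sigma'$.
\end{lemma}
\begin{proof}
A component $J$ of $C$ separates $\Sigma$ if and only if its lifts vanish in $\B$, and the same holds for $\Sigma'$. Assume this
happens. Then $J$ bounds subsurfaces $F\subset\Sigma$ and $F'\subset\Sigma'$, each of which is a disk or a punctured torus. By Lemma
\ref{lemmaomega}, $\omega(F)=\pm\omega(F')$, with the sign $+$ when $F$ and $F'$ induce the same orientation on $J$. A disk contributes
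$0$, and a punctured torus contributes $\omega\neq0$. So there are two cases.

If $F$ and $F'$ are punctured tori inducing the same orientation on $J$, then the triple $(J,F,F')$ contradicts minimality.
Otherwise, both are disks. Choose $J$ innermost in $\Sigma$, and replace $F'\subset\Sigma'$ by a parallel copy of $F$. This does not
change the Seifert form of $\Sigma'$, and it removes $J$ from $C$, which again contradicts minimality.
\end{proof}

If $C$ is not empty, its components are therefore parallel in $\Sigma$, and also in $\Sigma'$. Let $h$ be one of them, with an
orientation. The two surfaces induce the same framing on $h$. Complete $h$ into bases $(h,y)$ of $H_1(\Sigma)$ and $(h,y')$ of
$H_1(\Sigma')$, with Seifert matrices
$$\mat{N}{u}{u+1}{w}\quad\textrm{and}\quad\mat{N}{u'}{u'+1}{w'}.$$

\begin{lemma}\label{lemmaeasy}
If $C$ is empty, or if $N=0$, then $V'\cong V(a)$ for a positive divisor $a$ of $m$.
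\end{lemma}
\begin{proof}
If $C$ is empty, choose $\tilde\Sigma'$ between $\tilde\Sigma$ and $t\tilde\Sigma$. By Lemma \ref{lemmaslab},
$\Gamma(r)\subset\Gamma+t\Gamma$. At a prime $p$ dividing $m$, the latter lattice is $\Z_pm^{-1}e_p\oplus\Z_pf_p$. Hence
$0\leq v_p(r)\leq v_p(m)$, and $r$ is a divisor of $m$.

If $N=0$, choose $\tilde\Sigma$ and $\tilde\Sigma'$ containing the same lift of $h$. Its class is primitive in $\Gamma$ and in
$\Gamma(r)$. By Lemma \ref{lemmalat}, it is a multiple of $e_p$ or of $f_p$, for each $p$ dividing $m$. This forces $r=1$.
\end{proof}

From now on, assume that $C$ is not empty and that $N\neq0$. We describe the complement of $\Sigma\cup\Sigma'$.

Let $Z$ be a regular neighborhood of the union of $C$ and of the annuli of $\Sigma$ and $\Sigma'$ which lie between consecutive
components of $C$. It is connected. A neighborhood of a component of $C$ is a product $D^2\times S^1$, which the two surfaces meet in
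the products of two diameters with $S^1$. The circle fibration extends over the thickened annuli. So $Z$ is a circle bundle over a
compact surface $S$. Since $M$ contains neither a Klein bottle nor a non separating torus, $S$ is planar and $Z=S\times S^1$. Orient all
the fibers like $h$. Any two of them have linking number $N$. We have $\Sigma\cap Z=\gamma\times S^1$ and
$\Sigma'\cap Z=\gamma'\times S^1$, for properly embedded cooriented arcs $\gamma$ and $\gamma'$ in $S$ with four distinct endpoints.

The closure of $M\setminus Z$ has components $R_0,\dots,R_n$, each bounded by one torus. Outside $Z$, the surfaces $\Sigma$ and
$\Sigma'$ consist of two pairs of pants $P$ and $P'$. Their union $Q=P\cup_K(-P')$ is an oriented sphere with four holes, properly embedded
in one component, say $R_0$. Cap off the boundary circles of $S$ which correspond to $R_1,\dots,R_n$, and get a disk $D$. Each of the
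arcs $\gamma$ and $\gamma'$ cuts $D$, and hence $S$, into a connected positive side and a connected negative side. The fiber $h_x$ over a
point $x\notin\gamma\cup\gamma'$ is thus isotopic, in the complement of either surface, to a push-off of $h$. So
\begin{equation}\label{eqlk}
lk(h_x,y)=u+\varepsilon(x),\qquad lk(h_x,y')=u'+\varepsilon'(x),
\end{equation}
where $\varepsilon$ equals $0$ on the positive side of $\gamma$ and $1$ on its negative side, and $\varepsilon'$ is defined likewise with
$\gamma'$.

The boundary of $Q$ is null-homologous in $\partial R_0$, and $H_2(R_0)=0$. Hence $Q$ separates $R_0$ into two connected pieces, each with
a boundary of genus two. The endpoints of the two arcs cut $\partial D$ into four intervals, whose preimages belong alternately to the two
pieces. Going around $\partial D$, one therefore crosses $Q$ with alternating signs. The two endpoints of $\gamma$ are crossed with
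opposite signs, so they are consecutive. Number the intervals cyclically as $I_1,\dots,I_4$, so that $\partial I_1=\partial\gamma$ and
$\partial I_3=\partial\gamma'$. Let $Y_1$ be the piece which meets $Z$ over $I_1\cup I_3$, and let $Y_2$ be the other piece. The positive
side of $Q$ is the positive side of $P$ and the negative side of $P'$. So, if $Y_1$ is on the positive side of $Q$, then
\begin{equation}\label{eqsides}
(\varepsilon,\varepsilon')=(0,0)\textrm{ on }I_1,\quad (1,1)\textrm{ on }I_3,\quad (1,0)\textrm{ on }I_2\textrm{ and on }I_4.
\end{equation}
If $Y_1$ is on the negative side, the same holds with $0$ and $1$ interchanged.

Call $R_1,\dots,R_n,Y_1,Y_2$ the \emph{regions}. For a region $R$, let $G_R$ be the quotient of $\pi_1(R)$ by the normal closure of the
fibers contained in $\partial R$. Let $n_R$ be the order of the abelianization of $G_R$.

\begin{lemma}\label{lemmafree}
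The free product of the groups $G_R$ is a quotient of the group of a knot in $M$. The abelianizations of the $G_R$ are finite cyclic
groups, their orders $n_R$ are pairwise coprime, and $\prod_Rn_R=|N|$.
\end{lemma}
\begin{proof}
Let $x$ be an interior point of $S$. Let $G$ be the quotient of $\pi_1(M\setminus h_x)$ by the normal closure of another fiber. Its
abelianization is $\Z/N$. The group $\pi_1(S\setminus\{x\})$ is free, with a basis made of one loop around each boundary circle of $S$.
By van Kampen's theorem, $G$ is the free product, for $0\leq j\leq n$, of the quotients of $\pi_1(R_j)$ by the fiber. Since $\pi_1(Q)$ is
generated by conjugates of fibers, the factor of index $0$ is $G_{Y_1}*G_{Y_2}$. So $G$ is the free product of the $G_R$, and $\Z/N$ is
the direct sum of their abelianizations.
\end{proof}

\begin{lemma}\label{lemmacong}
For each region $R$, one of the congruences $(u,u')\equiv(0,-1)$, $(u,u')\equiv(-1,0)$, $u\equiv u'$ holds modulo $n_R$.
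\end{lemma}
\begin{proof}
By (\ref{eqlk}), the conclusion holds as soon as $n_R$ divides $lk(h_x,y)$ and $lk(h_x,y')$ for some $x$. If $R=R_j$ with $j\geq1$, a fiber
in $\partial R$ is $n_R$ times a generator of $H_1(R)\cong\Z$. Since $y$ and $y'$ are disjoint from $R$, we are done.

For $1\leq i\leq4$, let $h_i$ be a fiber over the interior of $I_i$, pushed slightly into $R_0$. The curves $h_1$ and $h_3$ span a
subgroup of index $n_{Y_1}$ in $H_1(Y_1)\cong\Z^2$. So, for any two cycles $x_1$ and $x_2$ disjoint from the interior of $Y_1$, the
determinant of the linking numbers of $h_1,h_3$ with $x_1,x_2$ is divisible by $n_{Y_1}$. Take the cycles $y$ and $y'$. By (\ref{eqlk}) and
(\ref{eqsides}), the determinant is
$$\pm\det\mat{u}{u'}{u+1}{u'+1}=\pm(u-u').$$
This treats the region $Y_1$.

For $Y_2$, let $x_2$ be a loop made of an arc in $Z$ from $I_1\times S^1$ to $I_3\times S^1$, and of an arc in $Y_1$. The cycle $h_2-h_4$
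bounds an annulus parallel to $\gamma\times S^1$, which meets $x_2$ algebraically once. Hence $lk(h_2,x_2)-lk(h_4,x_2)=\pm1$. Let $x_1$ be
$y$ or $y'$. By (\ref{eqsides}), $lk(h_2,x_1)=lk(h_4,x_1)$. So the determinant of the linking numbers of $h_2,h_4$ with $x_1,x_2$ is
$\pm lk(h_2,x_1)$. As above, it is divisible by $n_{Y_2}$. Thus $n_{Y_2}$ divides $lk(h_2,y)$ and $lk(h_2,y')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnec}]
By Lemma \ref{lemmaeasy}, we may assume that $C\neq\emptyset$ and $N\neq0$. For each region, select a congruence given by Lemma
\ref{lemmacong}. This sorts the regions into three families. Let $a$, $b$ and $|c|$ be the products of the $n_R$ over these families, in
the order of that lemma. By Lemma \ref{lemmafree}, they are pairwise coprime, and the sign of $c$ can be chosen so that $N=abc$. We get an
$(a,b,c)$-exchange. The free products of the $G_R$ over the three families have abelianizations $\Z/a$, $\Z/b$ and $\Z/c$, which gives the
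required quotient.
\end{proof}

To treat $S^3$, we use the solution of the Scott--Wiegold conjecture.

\begin{theorem}[Howie \cite{How}]\label{thHowie}
A free product of three non trivial cyclic groups is not the normal closure of a single element.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thclass}]
The first statement follows from Lemma \ref{lemmaexch} and Propositions \ref{propreal} and \ref{propnec}.

By Lemmas \ref{lemmaexch} and \ref{lemmatransp}, condition (a) gives an exchange with $b=1$, and condition (b) gives an exchange with
$c=\pm1$. In both cases, Proposition \ref{propreal} provides a knot in $S^3$. Conversely, apply Proposition \ref{propnec} with $M=S^3$. Its
first alternative is condition (a). Consider the second one. The group of a knot in $S^3$ is normally generated by a meridian, so one of
$a,b,|c|$ equals $1$ by Theorem \ref{thHowie}. If $b=1$, then $V'\cong V(a)$. If $a=1$, then $V'\cong V(\frac1b)\cong V(\frac{|m|}b)$. In
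these two cases, (a) holds. If $|c|=1$, then (b) holds by Lemma \ref{lemmatransp}.
\end{proof}

\section{Seifert surfaces of bounded genus}\label{secgenus}

In this section, we bound the distance between the lattices of two Seifert surfaces in terms of their genera, and we deduce Theorem
\ref{thgenus}. We use the notation of Section \ref{seccons}, and we assume $m\geq2$. Then $\delta$ is irreducible, so that $\B$ is a simple
$\Qt$-module. The roots of $\delta$ are not algebraic integers, so $\delta$ is prime to $t^d-1$ for all $d\geq1$. For a prime $p$ dividing
$m$, set $\nu_p=v_p/v_p(m)$.

\begin{proposition}\label{propbound}
In the situation of Lemma \ref{lemmacons}, set $g=s+1$. Then $|\nu_p(r)-\nu_q(r)|<9g^2$ for all prime factors $p$ and $q$ of $m$.
\end{proposition}

Say that a connected submanifold of $X$ is \emph{large} if the first homology group of a component of its preimage in $\tilde X$ spans $\B$
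over $\Q$.

\begin{lemma}\label{lemmatori}
When $X$ is cut along finitely many disjoint tori in its interior, at most one of the pieces is large.
\end{lemma}
\begin{proof}
Any two pieces are separated by one of the tori, so it suffices to treat a single torus $T$. Write $X=X_1\cup_TX_2$, with $\partial X_2=T$.
The group $H_1(X_2)\cong\Z$ is generated by curves of $T$. If $T$ lifts to $\tilde X$, then so does $X_2$, and $X_2$ is not large. Otherwise,
the preimage of $T$ is a finite union of cylinders, whose homology is annihilated by $t^d-1$ for some $d\geq1$. Let $\tilde X_i$ be the
preimage of $X_i$. Localizing the Mayer--Vietoris sequence at the prime ideal $(\delta)$, we get
$$\B\cong H_1(\tilde X_1;\Q)_{(\delta)}\oplus H_1(\tilde X_2;\Q)_{(\delta)}.$$
Since $\B$ is simple, one of the summands vanishes, and the corresponding piece is not large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbound}]
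View $\Sigma$ and $\Sigma'$ as transverse surfaces in $X$ with disjoint boundaries, and set $C=\Sigma\cap\Sigma'$. We only use that they
have genus at most $g$, and that
\begin{equation}\label{eqincl}
L(\Sigma)\subset m^{-s}\Gamma,\qquad L(\Sigma')\subset m^{-s}\Gamma(r).
\end{equation}

\medskip\noindent\textbf{Step 1:} We may assume that no component of $C$ bounds a disk in $\Sigma$ or in $\Sigma'$.

Otherwise, take an innermost such disk in one surface, compress the other surface along it, and discard the closed component if one
appears. This decreases the number of components of $C$. The new Seifert surface is made of a subsurface of the old one and of disks, so
its genus and its group $L$ have not increased.

\medskip\noindent\textbf{Step 2:} Levels.

Let $\ell$ be the function on $\tilde X$ equal to $k$ between $t^k\tilde\Sigma$ and $t^{k+1}\tilde\Sigma$, and define $\ell'$ in the same
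way with $\tilde\Sigma'$. The difference $\ell-\ell'$ descends to a locally constant function $f$ on $X\setminus(\Sigma\cup\Sigma')$. Let
$C_k\subset C$ be the projection of $\tilde\Sigma'\cap t^k\tilde\Sigma$. In the four sectors around a component of $C_k$, the values of $f$
are $k-1,k,k+1,k$, in cyclic order. Hence the closure $X_k$ of $\{f\geq k\}$ is a submanifold of $X$. Its frontier $T_k$ is a two-sided
embedded surface, made of pieces of $\Sigma$ and $\Sigma'$ cut along $C$. Each piece belongs to exactly one $T_k$, and exactly one $T_k$
meets $\partial X$.

Say that $k$ is \emph{good} if $T_k$ is a union of tori, possibly empty, and if the lifts of all the components of $C_k$ vanish in $\B$.

\medskip\noindent\textbf{Step 3:} At most $(3g-2)^2+4g-1$ integers are not good.

By Step 1, no piece is a disk. The Euler characteristics of the pieces add up to at least $2-4g$, so at most $4g-2$ pieces are not annuli.
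Therefore $T_k$ is a union of tori for all but at most $4g-1$ values of $k$.

Consider the components of $C$ whose lifts do not vanish in $\B$. They are non separating in both surfaces, so they form at most $3g-2$
parallelism classes in each. Suppose that a component of $C_k$ and a component of $C_l$ of this kind are parallel in both surfaces. Let
$x\neq0$ be the class of the first one in $L(\Sigma)$. Comparing their classes in $L(\Sigma')$, we get $t^kx=\pm t^lx$. So $t^{2(k-l)}-1$
annihilates $x$, and $k=l$. Hence such components occur in $C_k$ for at most $(3g-2)^2$ values of $k$.

\medskip\noindent\textbf{Step 4:} If $k$ is good, then either $\nu_p(r)\geq k-2s$ for all $p$, or $\nu_p(r)\leq k+2s$ for all $p$.

The curves $C_k$ cut $\Sigma'$ into two subsurfaces $F_+$ and $F_-$, whose lifts in $\tilde\Sigma'$ lie above and below $t^k\tilde\Sigma$.
The element $\omega$ is the sum of the $\omega(F)$ over the components $F$ of $F_+$ and $F_-$. On the two sides of a point of
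$\tilde\Sigma'$, the function $\ell-\ell'$ takes the values $\ell$ and $\ell+1$. So $F_+$ lies in $X_k$, and $F_-$ lies in the closure of
$X\setminus X_k$. If $\omega(F)\neq0$, then the homology of a lift of $F$ spans $\B$, and any submanifold containing $F$ is large. By Lemma
\ref{lemmatori}, this cannot happen both for a component of $F_+$ and for a component of $F_-$. Thus $\omega=\omega(F_+)$ or
$\omega=\omega(F_-)$.

Assume $\omega=\omega(F_+)$. By Lemma \ref{lemmaslab} and (\ref{eqincl}), the classes of the curves of $F_+$ lie in $m^{-s}\Gamma(r)$ and in
$\sum_{j\geq k}m^{-s}t^j\Gamma$. If such a class is written $\xi e_p+\eta f_p$, then
$$\nu_p(\xi)\geq-s-\nu_p(r),\qquad\nu_p(\eta)\geq k-s.$$
Now $\omega$ is a sum of exterior products of such classes, and it is a unit multiple of $e_p\wedge f_p$. Hence
$0\geq k-2s-\nu_p(r)$. If $\omega=\omega(F_-)$, the sum runs over $j\leq k$. We then have $\nu_p(\xi)\geq-k-s$ and
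$\nu_p(\eta)\geq\nu_p(r)-s$, hence $0\geq\nu_p(r)-k-2s$.

\medskip\noindent\textbf{Step 5:} Conclusion.

By Step 4, no integer strictly between $\nu_q(r)+2s$ and $\nu_p(r)-2s$ is good. By Step 3,
$$\nu_p(r)-\nu_q(r)\leq(3g-2)^2+4g+4s=9g^2-4g.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgenus}]
Set $l=9g^2$. Choose an odd prime $p$ such that $m=2p\geq16^l$. Set $V=\mat{1}{0}{1}{m}$ and $V'=V(2^l)$. These matrices are S-equivalent.

We claim that, for $|k|\leq l$, the minimum of $\theta(x,x)$ over the non zero vectors of $\Gamma(2^k)$ is $4^{|k|}$. Let $x_0$ be the
first basis vector of $\Gamma$. Since $\theta(x_0,x_0)=1$, its coordinates in the basis $(e_2,f_2)$ are units. So $\Gamma(2^k)\cap\Q x_0$ is
generated by $2^{|k|}x_0$, which has value $4^{|k|}$. A vector of $\Gamma$ outside $\Q x_0$ has value at least $m$. Since
$2^{|k|}\Gamma(2^k)\subset\Gamma$, a vector of $\Gamma(2^k)$ outside $\Q x_0$ has value at least $m/4^{|k|}\geq4^{|k|}$. This proves the claim.

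Assume that a knot carries extensions of $V$ and $V'$ of size at most $2g$. By Lemma \ref{lemmacons} and Proposition \ref{propbound},
$V'\cong V(2^ip^j)$ with $|i-j|<l$. By Lemma \ref{lemmalat}, $V(2^l)\cong V(2^{i-j})$, which contradicts the claim.
\end{proof}

\section{Examples}\label{secex}

In this section, we prove Theorem \ref{thex} and Proposition \ref{propinv}. We compute the matrices $V(r)$ with the diagonal congruences
of \cite[Lemma 4.1]{Mou}.

Denote the matrix in (\ref{eqV}) by $\qf{N,B,w}$, where $B=2u+1$. Its quadratic form is $Nx^2+Bxy+wy^2$. A congruence between two such
matrices preserves their antisymmetric part, so it has determinant $1$. Thus congruence of matrices is proper equivalence of binary
quadratic forms. It is generated by the move $\qf{N,B,w}\cong\qf{w,-B,N}$, and by the change of $B$ modulo $2N$ with fixed $N$ and fixed
discriminant. A positive definite form is properly equivalent to a unique reduced form in the sense of Gauss.

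\begin{lemma}\label{lemmadil}
Let $p$ be a prime, and let $V=\qf{p^2n,B,w}$ be non singular, with $B\equiv1\bmod2p$. Then $p$ divides $\det V$, and
$V(p)\cong\qf{n,B,p^2w}$.
\end{lemma}
\begin{proof}
Let $(h,y)$ be the given basis. The prime $p$ divides $u$, so Lemma \ref{lemmaval} applies. The lattice $\Gamma'$ with basis
$(\frac1ph,py)$ has matrix $\qf{n,B,p^2w}$, hence it is admissible. It agrees with $\Gamma$ away from $p$, and $p\Gamma'\subset\Gamma$. So
$\Gamma'=\Gamma(p^k)$ with $|k|\leq1$. The coordinate of $\frac1ph$ on $e_p$ has valuation $-1$, so that $k=1$.
\end{proof}

In the next tables, the second column gives the reduced form of $V(p^k)$. The third column gives a congruent matrix to which Lemma
\ref{lemmadil} applies, and the result, which is congruent to the matrix of the next row.

$$\begin{array}{r|l|l}
k & V(2^k),\ \ V=\qf{1,1,38} & \\ \hline
-2 & \qf{5,-3,8} & \qf{16,13,5}\mapsto\qf{4,13,20}\\
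-1 & \qf{4,-3,10} & \qf{4,-3,10}\mapsto\qf{1,-3,40}\\
0 & \qf{1,1,38} & \qf{40,-3,1}\mapsto\qf{10,-3,4}\\
1 & \qf{4,3,10} & \qf{20,13,4}\mapsto\qf{5,13,16}\\
2 & \qf{5,3,8} & \qf{8,-3,5}\mapsto\qf{2,-3,20}\\
3 & \qf{2,1,19} & \qf{76,-75,19}\mapsto\qf{19,-75,76}\\
4 & \qf{2,-1,19} &
\end{array}$$

$$\begin{array}{r|l|l}
k & V(3^k),\ \ V=\qf{1,1,18} & \\ \hline
-2 & \qf{4,3,5} & \qf{18,-17,5}\mapsto\qf{2,-17,45}\\
-1 & \qf{2,-1,9} & \qf{9,1,2}\mapsto\qf{1,1,18}\\
0 & \qf{1,1,18} & \qf{18,1,1}\mapsto\qf{2,1,9}\\
1 & \qf{2,1,9} & \qf{45,-17,2}\mapsto\qf{5,-17,18}\\
2 & \qf{4,-3,5} & \qf{27,19,4}\mapsto\qf{3,19,36}\\
3 & \qf{3,1,6} &
\end{array}$$

\begin{proof}[Proof of Theorem \ref{thex}]
The first pair is $V=\qf{1,1,38}$ and $V'=\qf{2,1,19}$. Since $V'\cong V(8)$, these matrices are S-equivalent. If $ab$ divides $38$, then
$\frac ab$ equals $2^k$ with $|k|\leq2$, up to a power of $38$. The first table shows that $V'$ is not congruent to any of these $V(2^k)$.
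By Theorem \ref{thclass}, no knot in a $\Z$HS carries $V$ and $V'$.

The second pair is $V=\qf{1,1,18}$ and $V'=\qf{3,1,6}$. A positive divisor of $18$ equals $3^k$ with $|k|\leq2$, up to a power of $18$. By
the second table, condition (a) of Theorem \ref{thclass} fails. Condition (b) fails because the quadratic form of $V'$ does not represent
$1$. So no knot in $S^3$ carries $V$ and $V'$. On the other hand,
$$V\cong\mat{30}{3}{4}{1}\quad\textrm{and}\quad V'\cong\mat{30}{8}{9}{3}.$$
This is a $(3,2,5)$-exchange, and $M(3,2,5)$ is the Poincar\'e sphere, with one of its orientations. Apply Proposition \ref{propreal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propinv}]
Set $V=\qf{1,1,38}$. The given matrix is $W=\qf{5,3,8}\cong V(4)$, and $W^T\cong\qf{5,-3,8}\cong V(\frac14)$. So $W$ and $W^T$ are
S-equivalent. An invertible knot which carries $W$ also carries $W^T$. By Theorem \ref{thclass}, we would have
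$W^T\cong W(2^k)\cong V(2^{k+2})$ with $|k|\leq2$. The first table excludes this.
\end{proof}

\begin{thebibliography}{AFMW}

\bibitem[AFMW]{AFMW} M.~Aka, P.~Feller, A.~B.~Miller and A.~Wieser, \emph{Seifert surfaces in the four-ball and composition of binary
quadratic forms}, arXiv:2311.17746.

\bibitem[EN]{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities},
Ann. of Math. Stud. 110, Princeton University Press, 1985.

\bibitem[How]{How} J.~Howie, \emph{A proof of the Scott--Wiegold conjecture on free products of cyclic groups}, J. Pure Appl. Algebra
173 (2002), 167--176.

\bibitem[K3]{K3} R.~\.I.~Baykur, R.~C.~Kirby and D.~Ruberman (eds.), \emph{K3: A new problem list in low-dimensional topology},
American Mathematical Society, 2026.

\bibitem[Kak]{Kak} O.~Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992),
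225--236.

\bibitem[Lev]{Lev} J.~Levine, \emph{An algebraic classification of some knots of codimension two}, Comment. Math. Helv. 45 (1970),
185--198.

\bibitem[Lyo]{Lyo} H.~C.~Lyon, \emph{Simple knots without unique minimal surfaces}, Proc. Amer. Math. Soc. 43 (1974), 449--454.

\bibitem[Mou]{Mou} D.~Moussard, \emph{Rational Blanchfield forms, S-equivalence, and null LP-surgeries}, Bull. Soc. Math. France 143
(2015). Statements are numbered as in the arXiv version.

\bibitem[NS]{NS} S.~Naik and T.~Stanford, \emph{A move on diagrams that generates S-equivalence of knots}, J. Knot Theory
Ramifications 12 (2003), 717--724.

\bibitem[SS]{SS} M.~Sakuma and K.~J.~Shackleton, \emph{On the distance between two Seifert surfaces of a knot}, Osaka J. Math. 46
(2009), 203--221.

\bibitem[ST]{ST} M.~Scharlemann and A.~Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988), 61--64.

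\bibitem[Tro]{Tro} H.~F.~Trotter, \emph{On S-equivalence of Seifert matrices}, Invent. Math. 20 (1973), 173--207.

\bibitem[VS]{VS} L.~G.~Valdez-S\'anchez, \emph{The Kakimizu complex for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom.
Topol. 25 (2025).

\end{thebibliography}

\end{document}
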